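\documentclass[a4paper,10pt,notitlepage]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue, urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\nm}[1]{\|#1\|_{-1}}

\title{Gaussian random matching in 2D with exponent 2:\\ a short proof by two histograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caglioti and Pieroni proved that the average quadratic cost of matching two samples of $N$ Gaussian points in the plane is asymptotic to $\frac12(\log N)^2$, and that the constant becomes $\frac14$ when one sample is transported to its law. We give a short proof of both limits which uses no previous result on random matching, not even the solution of the problem on the square. Each sample is replaced by a histogram, for which the Wasserstein distance is almost a Hilbert norm. One estimate on the Ornstein--Uhlenbeck kernel then gives the constant and, by Pythagoras' theorem, also controls the error made in the replacement. The argument applies to the Maxwellian density as well.
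\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the Random Euclidean Matching problem with exponent 2 when the points are Gaussian vectors in the plane. The leading term of the average cost is known, and our purpose is to derive it in a simpler way.

Take independent points $X_1,\dots,X_N,Y_1,\dots,Y_N$ with a common density $\rho$ on $\R^2$, and set
$$
\mu^N:=\frac1N\sum_{i=1}^N\delta_{X_i},\qquad \nu^N:=\frac1N\sum_{i=1}^N\delta_{Y_i}.
$$
For two probability measures, $W_2^2(\mu,\nu)$ is the least value of $\int|x-y|^2\,dJ(x,y)$ among the couplings $J$ of $\mu$ and $\nu$. The \emph{bipartite} problem asks for the behavior of
$$
C_N:=\min_{\pi}\sum_{i=1}^N|X_i-Y_{\pi_i}|^2=N\,W_2^2(\mu^N,\nu^N),
$$
where $\pi$ runs over the permutations, and the \emph{semidiscrete} problem for that of $N\,W_2^2(\mu^N,\rho)$.

For uniform points in the unit square, Ajtai, Koml\'os and Tusn\'ady \cite{AKT} found that $\E[C_N]$ has order $\log N$. By linearizing the Monge--Amp\`ere equation, Caracciolo, Lucibello, Parisi and Sicuro \cite{CLPS} predicted $\E[C_N]\sim\frac1{2\pi}\log N$, and Ambrosio, Stra and Trevisan \cite{AST} proved it; see \cite{AG} for finer estimates. The extension to positive H\"older densities on bounded domains was conjectured in \cite{BC} and obtained in \cite{AGT}.

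For the Gaussian density the order is $(\log N)^2$. The upper bound is due to Ledoux \cite{Le}, the lower bound to Talagrand \cite{Ta}, and the constants to Caglioti and Pieroni \cite{CP}. Later, Caglioti, Goldman, Pieroni and Trevisan \cite{CGPT} recovered the semidiscrete limit, with an easier lower bound, as a case of a much more general theorem on radial densities.

The proofs in \cite{CP} and \cite{CGPT} have a common plan. The density is truncated, and its support is covered by small sets on which it can be mapped to a uniform density. On each set one applies the sharp results of \cite{AST,AGT}, both for $W_2$ and for a variant of $W_2$ in which mass may be exchanged with the boundary. A separate construction, by rows and columns in \cite{CP} and by radii and angles in \cite{CGPT}, shows that the transport between different sets is negligible.

\subsection{Main results}

We give a new proof of the main theorem of \cite{CP}: for $\rho(x)=\frac1{2\pi}e^{-|x|^2/2}$,
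$$
N\,\E[W_2^2(\mu^N,\rho)]\sim\frac14(\log N)^2,\qquad \E[C_N]\sim\frac12(\log N)^2,
$$
see Theorem \ref{gauss}. We do not reduce the problem to local matching problems, so we need neither the theorems of \cite{AST,AGT}, nor the boundary distance, nor the construction that joins the local problems. We import only two textbook facts on optimal transport, the Hermite expansion and the Chernoff bound. Upper and lower bounds, for both problems, come from the same inequality.

The idea is as follows. We build nested partitions $\cQ_n$ of the plane whose cells have mass roughly $1/n$, and call $u_n$ the histogram of $\mu^N$ on $\cQ_n$, taken relative to $\rho$. The mean square of the $H^{-1}(\rho)$ norm of $u_n-1$ equals $\cE_n/N$, where $\cE_n$ does not depend on $N$, and a direct computation gives
$$
\cE_n\sim\frac1{4\pi}\int\log_+(n\rho(x))\,dx\sim\frac14(\log n)^2 .
$$
Now choose $m\ll N\ll n$ with $\log m\sim\log n$. The cells of $\cQ_n$ are so small that $u_n\rho$ is very close to $\mu^N$. The cells of $\cQ_m$ contain so many points that $u_m$ is uniformly close to $1$, and for such densities $W_2$ almost coincides with the $H^{-1}(\rho)$ distance. Finally, by orthogonality, passing from $u_n$ to $u_m$ costs at most a constant times $(\cE_n-\cE_m)/N$, which is negligible because $\cE_n\sim\cE_m$.

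Several ingredients are borrowed. The comparison between $W_2$ and $H^{-1}$ in Lemma \ref{compare} is that of Loeper \cite{Lo} and Peyre \cite{Pe}, with a log-concave measure in place of the volume. Computing the $H^{-1}$ norm through a semigroup comes from \cite{AST}. The Ornstein--Uhlenbeck semigroup was used for Gaussian samples in \cite{Le}, and with a smoothing scale depending on the position in \cite{LZ}. Ambrosio and Glaudo \cite{AG} already compare two regularizations of the sample, obtained from the heat flow on a compact surface. What we add is the use of nested histograms as the two regularizations. They are exactly centered, they have exactly orthogonal increments, and their uniform control concerns only finitely many binomial variables. Moreover, factors $n^{o(1)}$ in the size of the cells do no harm, so the partition can be crude and the whole tail of the Gaussian can be a single cell.

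\vskip.3cm
Section \ref{tools} contains the tools and Section \ref{secgauss} the proof. In Section \ref{secmax} we obtain in the same way the result of \cite{CP} on the Maxwellian density. We do not treat the piecewise constant densities which serve in \cite{CP} as a model for the Gaussian, since they are not log-concave.

\vskip.3cm
Other dimensions and exponents are also outside our scope. For these the reader may consult \cite{LZ,CGPT} in the Gaussian case, and \cite{AGGT} for all finite exponents on the two-dimensional torus.

\section{Useful results and notations}\label{tools}

We identify an absolutely continuous measure with its density, and write $\log_+t:=\max\{\log t,0\}$. The letter $c$ stands for a numerical constant that may change at each occurrence. The two facts on optimal transport that we need are the following.

\begin{theorem}[Benamou--Brenier inequality; \cite{BB}, \cite{AGS}, Theorem 8.3.1]\label{bb}
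Let $(\sigma_t)_{0\le t\le1}$ be a weakly continuous curve of probability measures on $\R^2$ with finite second moments. If $\partial_t\sigma_t+\operatorname{div}(\xi_t\sigma_t)=0$ in the sense of distributions, then
$$
W_2^2(\sigma_0,\sigma_1)\le\int_0^1\!\!\int|\xi_t|^2\,d\sigma_t\,dt .
$$
\end{theorem}

\begin{theorem}[\cite{Br}; \cite{Mc}, Proposition 1.3 and Theorem 4.4]\label{mccann}
Let $\sigma_0,\sigma_1$ be probability densities on $\R^2$ with finite second moments. There is a map $T$ that carries $\sigma_0$ to $\sigma_1$ and satisfies $\int|T(x)-x|^2\,d\sigma_0=W_2^2(\sigma_0,\sigma_1)$. For each $t\in[0,1]$, the image of $\sigma_0$ under $T_t(x):=(1-t)x+tT(x)$ has a density $\sigma_t$, and
$$
\sigma_t(T_t(x))\,\det\big((1-t)I+tM(x)\big)=\sigma_0(x)\qquad\text{for $\sigma_0$-a.e. }x,
$$
where $M(x)$, the a.e.\ derivative of $T$, is symmetric and positive definite.
\end{theorem}

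The Chernoff bound will be used in this form: if $Z$ is binomial and $0<\theta<1$, then
\begin{equation}\label{chernoff}
\mathbb P\big(|Z-\E Z|>\theta\,\E Z\big)\le2e^{-\theta^2\E Z/3}.
\end{equation}

Until Section \ref{secmax}, $\rho$ is the standard Gaussian density on $\R^2$. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\rho)$. The Ornstein--Uhlenbeck semigroup (see \cite{BGL}, Section 2.7.1) is $P_sf(y)=\int q_s(y,x)f(x)\,dx$, where
\begin{equation}\label{mehler}
q_s(y,x):=\frac1{2\pi\tau}\exp\Big(-\frac{|x-e^{-s}y|^2}{2\tau}\Big),\qquad\tau:=1-e^{-2s}.
\end{equation}
It leaves $\rho$ invariant:
\begin{equation}\label{invariance}
\int q_s(y,x)\,d\rho(y)=\rho(x).
\end{equation}
The Hermite polynomials form an orthonormal basis $e_0=1,e_1,e_2,\dots$ of $L^2(\rho)$ with $P_se_k=e^{-\lambda_ks}e_k$, where $\lambda_0=0$ and $\lambda_k\ge1$ for $k\ge1$. The space $H^1(\rho)$ consists of the $f$ for which $\int|\nabla f|^2d\rho=\sum_k\lambda_k\langle f,e_k\rangle^2$ is finite, and $C_c^\infty(\R^2)$ is dense in it.

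On the functions $h\in L^2(\rho)$ with $\int h\,d\rho=0$ we consider the Hilbert norm
\begin{equation}\label{norm}
\nm h^2:=\sum_{k\ge1}\frac{\langle h,e_k\rangle^2}{\lambda_k}\le\langle h,h\rangle .
\end{equation}
The function $\phi:=\sum_{k\ge1}\lambda_k^{-1}\langle h,e_k\rangle e_k$ satisfies
\begin{equation}\label{poisson}
\int|\nabla\phi|^2d\rho=\nm h^2,\qquad\int\nabla\phi\cdot\nabla f\,d\rho=\langle h,f\rangle\quad\text{for all }f\in H^1(\rho).
\end{equation}
Consequently $\nm h$ is the supremum of $\langle h,f\rangle$ over the $f\in C_c^\infty(\R^2)$ with $\int|\nabla f|^2d\rho\le1$.

The next Lemma compares this norm with $W_2$. It is stated in \cite{Lo,Pe} for unweighted reference measures, so we include the proof.

\begin{lemma}\label{compare}
Let $u\rho$ and $v\rho$ be probability densities, with $u$ and $v$ bounded, and let $a,b>0$. Then
\begin{align}
W_2(u\rho,v\rho)&\le a^{-1/2}\nm{u-v}&&\text{if }u,v\ge a,\label{c1}\\
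W_2(u\rho,v\rho)&\le 2a^{-1/2}\nm{u-v}&&\text{if }v\ge a,\label{c2}\\
W_2(u\rho,v\rho)&\ge b^{-1/2}\nm{u-v}&&\text{if }u,v\le b.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Let $\phi$ be as in \eqref{poisson} with $h=v-u$, and for $p\in\{1,2\}$ put $w_t:=(1-t^p)u+t^pv$. By \eqref{poisson}, the curve $w_t\rho$ solves the continuity equation with velocity $\xi_t=pt^{p-1}\nabla\phi/w_t$. Theorem \ref{bb} gives
$$
W_2^2(u\rho,v\rho)\le\int_0^1\!\!\int\frac{p^2t^{2p-2}}{w_t}\,|\nabla\phi|^2\,d\rho\,dt .
$$
For \eqref{c1} take $p=1$ and use $w_t\ge a$. For \eqref{c2} take $p=2$ and use $w_t\ge at^2$.

For \eqref{c3}, apply Theorem \ref{mccann} to $\sigma_0=u\rho$ and $\sigma_1=v\rho$. The arithmetic-geometric mean inequality for each eigenvalue gives $\det((1-t)I+tM)\ge(\det M)^t$, and $\det M(x)=\sigma_0(x)/\sigma_1(T(x))$. Since $\rho$ is log-concave, for $\sigma_0$-a.e.\ $x$ we get
$$
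\sigma_t(T_t(x))\le\sigma_0(x)^{1-t}\sigma_1(T(x))^t\le b\,\rho(x)^{1-t}\rho(T(x))^t\le b\,\rho(T_t(x)).
$$
Thus $\sigma_t\le b\rho$ holds $\sigma_t$-a.e., hence a.e. For $f\in C_c^\infty(\R^2)$ with $\int|\nabla f|^2d\rho\le1$, the Cauchy--Schwarz inequality now yields
\begin{align*}
\langle v-u,f\rangle&=\int_0^1\!\!\int\nabla f(T_t(x))\cdot(T(x)-x)\,d\sigma_0(x)\,dt\\
&\le W_2(u\rho,v\rho)\int_0^1\Big(\int|\nabla f|^2d\sigma_t\Big)^{1/2}dt\le\sqrt b\;W_2(u\rho,v\rho).
\end{align*}
Taking the supremum over $f$ proves \eqref{c3}.
\end{proof}

\section{The Gaussian density}\label{secgauss}

The goal of this Section is the theorem of Caglioti and Pieroni.

\begin{theorem}\label{gauss}
Let $X_1,\dots,X_N,Y_1,\dots,Y_N$ be independent with density $\rho(x)=\frac1{2\pi}e^{-|x|^2/2}$. Then
$$
\lim_{N\to\infty}\frac N{(\log N)^2}\,\E\big[W_2^2(\mu^N,\rho)\big]=\frac14,\qquad
\lim_{N\to\infty}\frac N{(\log N)^2}\,\E\big[W_2^2(\mu^N,\nu^N)\big]=\frac12 .
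$$
\end{theorem}

We begin by defining the partitions. Let $n\ge e^2$ be a real parameter, for now unrelated to $N$, and set
$$
R:=\sqrt{2\log n}\ge2,\qquad B:=\{|x|\le R\}.
$$
The complement of $B$ has mass $1/n$, and $n\rho<1$ on it. In polar coordinates one finds
\begin{equation}\label{integrals}
\begin{gathered}
\int\log_+(n\rho)\,dx=\pi\Big(\log\frac n{2\pi}\Big)^2,\\
\int\min\{n\rho,1\}\,dx\le cR^2,\qquad\int|x|^2\min\{n\rho,1\}\,dx\le cR^4.
\end{gathered}
\end{equation}

Tile the plane by the half-open unit squares $S$ with integer vertices, and let $a_S:=\inf_S\rho$. Let $D_n\subseteq B$ be the union of the squares with $na_S\ge1$. Cut each of these into $4^j$ equal squares, where the integer $j\geq0$ is determined by
$$
4^j\le na_S<4^{j+1}.
$$
The resulting squares, together with the single unbounded cell $\R^2\setminus D_n$, form a finite partition $\cQ_n$. We write $Q_n(x)$ for the cell containing $x$ and $d(x)$ for its diameter.

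To a point $x$ we associate the function $g_n^x:=\one_{Q_n(x)}/\rho(Q_n(x))$. The \emph{histograms} of the two samples are
$$
u_n:=\frac1N\sum_{i=1}^Ng_n^{X_i}=\sum_{Q\in\cQ_n}\frac{\mu^N(Q)}{\rho(Q)}\one_Q,\qquad v_n:=\frac1N\sum_{i=1}^Ng_n^{Y_i},
$$
so that $u_n\rho$ and $v_n\rho$ are probability densities. The \emph{energy} of the partition is
$$
\cE_n:=\E\,\nm{g_n^X-1}^2,\qquad\text{where $X$ has density $\rho$}.
$$
Subsection \ref{prelim} studies these objects, and Subsection \ref{conv} deduces Theorem \ref{gauss}.

\subsection{Preliminary estimates}\label{prelim}

The first Lemma contains all the geometry we need. The factor $e^{2R}$ in it is $n^{o(1)}$.

\begin{lemma}\label{cells}
Every cell of $\cQ_n$ has mass $\rho(Q)\ge1/n$, and $\cQ_n$ refines $\cQ_m$ if $m\le n$. Moreover
\begin{equation}\label{size}
n\rho(x)\,d(x)^2\le8e^{2R}\quad\text{if }x\in D_n,\qquad\quad n\rho(x)\le e^{2R}\quad\text{if }x\notin D_n.
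\end{equation}
\end{lemma}

\begin{proof}
A bounded cell has mass at least $4^{-j}a_S\ge1/n$, and the unbounded one contains $\R^2\setminus B$. The partitions are nested because $D_n$ and the integers $j$ are nondecreasing in $n$.

For $x\notin B$, \eqref{size} is clear. If $x\in B$ lies in the unit square $S$, every $y\in S$ satisfies $\frac12|y|^2\le\frac12|x|^2+\sqrt2R+1\le\frac12|x|^2+2R$, so that $\rho(x)\le e^{2R}a_S$. It remains to note that $d(x)^2=2\cdot4^{-j}\le8/(na_S)$ if $x\in D_n$, while $na_S<1$ otherwise.
\end{proof}

It follows that a sample is very close to its histogram as soon as $n$ is somewhat larger than $N$.

\begin{lemma}\label{fine}
For all $N$ and $n$ we have $\E[W_2^2(\mu^N,u_n\rho)]\le cR^4e^{2R}/n$.
\end{lemma}

\begin{proof}
Spread the mass of each $X_i$ over its cell, proportionally to $\rho$. This couples $\mu^N$ with $u_n\rho$, at the expected cost
$$
\sum_{Q\in\cQ_n}\frac1{\rho(Q)}\int_Q\int_Q|x-y|^2\,d\rho(x)\,d\rho(y)\le\int_{D_n}d(x)^2\rho(x)\,dx+2\int_{\R^2\setminus D_n}|x|^2\rho(x)\,dx .
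$$
By \eqref{size}, the first integral on the right is at most $8\pi R^2e^{2R}/n$. In the second one $n\rho\le e^{2R}\min\{n\rho,1\}$, again by \eqref{size}, and we conclude by \eqref{integrals}.
\end{proof}

Next, the distances between histograms are given exactly by the energies.

\begin{lemma}\label{pyth}
For all $N$ and $m\le n$,
$$
\E\,\nm{u_m-1}^2=\frac{\cE_m}N,\qquad\E\,\nm{u_m-v_m}^2=\frac{2\cE_m}N,\qquad\E\,\nm{u_n-u_m}^2=\frac{\cE_n-\cE_m}N .
$$
\end{lemma}

\begin{proof}
We have $\E[g_m^X]=\sum_{Q\in\cQ_m}\one_Q=1$. Since the partitions are nested, for $Q\in\cQ_m$
$$
\E\big[g_n^X\,\big|\,X\in Q\big]=\sum_{Q'\in\cQ_n,\ Q'\subseteq Q}\frac{\rho(Q')}{\rho(Q)}\,\frac{\one_{Q'}}{\rho(Q')}=\frac{\one_Q}{\rho(Q)} .
$$
So $g_m^X$ is the conditional expectation of $g_n^X$ given $Q_m(X)$. The random vectors $g_m^X-1$ and $g_n^X-g_m^X$ are therefore centered and orthogonal in mean, whence $\E\,\nm{g_n^X-g_m^X}^2=\cE_n-\cE_m$. The three identities follow because variances of independent vectors in a Hilbert space add up.
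\end{proof}

We come to the only real computation of the proof, which produces the constant.

\begin{proposition}\label{energy}
As $n\to\infty$,
$$
\cE_n=\frac1{4\pi}\int\log_+(n\rho)\,dx+O(R^3)=\frac14(\log n)^2+O\big((\log n)^{3/2}\big).
$$
\end{proposition}

\begin{proof}
Let $\Theta(s):=\E\langle g_n^X,P_sg_n^X\rangle=\sum_{Q\in\cQ_n}\langle\one_Q,P_s\one_Q\rangle/\rho(Q)$. In terms of the kernel,
$$
\Theta(s)=\int\bar q_s(x)\,dx,\qquad\text{where}\quad\bar q_s(x):=\frac1{\rho(Q_n(x))}\int_{Q_n(x)}q_s(y,x)\,d\rho(y).
$$
In terms of the basis, $\Theta(s)-1=\sum_{k\ge1}e^{-\lambda_ks}\,\E\langle g_n^X,e_k\rangle^2$. Hence $\cE_n=\int_0^\infty(\Theta(s)-1)\,ds$ by \eqref{norm}. As $\lambda_k\ge1$, the times $s\ge1$ contribute between $0$ and $\Theta(1)$, so
\begin{equation}\label{short}
\int_0^1\Theta(s)\,ds-1\le\cE_n\le\int_0^1\Theta(s)\,ds+\Theta(1).
\end{equation}
We now estimate $\int_0^1\bar q_s(x)\,ds$ for fixed $x$.

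\emph{Upper bound.} From \eqref{invariance} and $\rho(Q_n(x))\ge1/n$ we get $\bar q_s(x)\le n\rho(x)$. From \eqref{mehler} we get $\bar q_s(x)\le\frac1{2\pi\tau}$, and $\frac1\tau=1+\frac1{e^{2s}-1}\le1+\frac1{2s}$. Thus
\begin{equation}\label{kernelup}
\bar q_s(x)\le\min\Big\{n\rho(x),\ \frac1{4\pi s}+\frac1{2\pi}\Big\}.
\end{equation}
Using the first bound for $s\le1/(n\rho(x))$ and the second one for larger $s$, we find
$$
\int_0^1\bar q_s(x)\,ds\le\frac1{4\pi}\log_+(n\rho(x))+2\min\{n\rho(x),1\}.
$$
Also $\bar q_1\le\min\{n\rho,1\}$. Integrating in $x$, we obtain from \eqref{short} and \eqref{integrals} that $\cE_n\le\frac1{4\pi}\int\log_+(n\rho)\,dx+cR^2$.

\emph{Lower bound.} Let $x\in D_n$, $d=d(x)$ and $s\le R^{-2}\le\frac14$. Then $s\le\tau\le2s$, and $|x-e^{-s}y|\le d+sR$ for all $y\in Q_n(x)$. Therefore
\begin{equation}\label{kernellow}
\bar q_s(x)\ge\frac1{4\pi s}\exp\Big(-\frac{d^2}s-sR^2\Big)\ge\frac1{4\pi}\Big(\frac1s-\frac{d^2}{s^2}-R^2\Big).
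\end{equation}
We integrate over $d^2\le s\le R^{-2}$ and then use \eqref{size}:
$$
\int_0^1\bar q_s(x)\,ds\ge\frac1{4\pi}\Big(\log\frac1{d^2R^2}-2\Big)\ge\frac1{4\pi}\log_+(n\rho(x))-cR .
$$
(If $d^2>R^{-2}$ the middle term is negative, so the first inequality is still true.) The inequality between the outer terms holds for $x\notin D_n$ too, since there $\log_+(n\rho(x))\le2R$ by \eqref{size}. We integrate it over $B$, outside which $\log_+(n\rho)$ vanishes, and \eqref{short} gives $\cE_n\ge\frac1{4\pi}\int\log_+(n\rho)\,dx-cR^3$.

The second equality in the statement follows from \eqref{integrals}.
\end{proof}

\subsection{Convergence Theorems}\label{conv}

We now tie the partitions to the number of points. For large $N$ let
\begin{equation}\label{scales}
L:=\log N,\qquad m:=Ne^{-L^{2/3}},\qquad n:=Ne^{L^{2/3}}.
\end{equation}
The next Theorem says that, in mean square, the Wasserstein distance can be replaced by the Hilbert distance between the coarse histograms.

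\begin{theorem}\label{linear}
Let $\Delta$ be either of the two differences
$$
W_2(\mu^N,\nu^N)-\nm{u_m-v_m},\qquad W_2(\mu^N,\rho)-\nm{u_m-1}.
$$
Then, for $N$ large enough, $N\,\E[\Delta^2]\le c\,\big(\cE_n-\cE_m+L^{-2}\cE_m+1\big)$.
\end{theorem}

\begin{proof}
We write the proof for the first difference. For the second one, read $\rho$ in place of $\nu^N$ and $1$ in place of $v_m$ and $v_n$.

Let $\theta:=1/L\le\frac12$, and let $A$ be the event that $|u_m-1|\le\theta$ and $|v_m-1|\le\theta$ everywhere. By Lemma \ref{cells}, $\cQ_m$ has at most $m$ cells, and the number of points of a sample in each of them is binomial with mean at least $N/m$. So \eqref{chernoff} gives, for large $N$,
\begin{equation}\label{bad}
\mathbb P(A^c)\le4m\exp\Big(-\frac{e^{L^{2/3}}}{3L^2}\Big)\le N^{-6}.
\end{equation}

On $A$, inequalities \eqref{c1} and \eqref{c3} with $a=1-\theta$ and $b=1+\theta$ give
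$$
\big|W_2(u_m\rho,v_m\rho)-\nm{u_m-v_m}\big|\le\theta\,\nm{u_m-v_m}.
$$
Inequality \eqref{c2}, which needs no lower bound on $u_n$, gives $W_2(u_n\rho,u_m\rho)\le3\nm{u_n-u_m}$, and the same holds for $v_n$ and $v_m$. By the triangle inequality, on $A$,
\begin{align*}
|\Delta|\le\theta\,\nm{u_m-v_m}&+3\nm{u_n-u_m}+W_2(\mu^N,u_n\rho)\\
&+3\nm{v_n-v_m}+W_2(\nu^N,v_n\rho).
\end{align*}
The mean squares of the three norms are computed in Lemma \ref{pyth}. Since $R=\sqrt{2\log n}\le2\sqrt L$, Lemma \ref{fine} bounds the mean squares of the other two terms by $cL^2e^{4\sqrt L-L^{2/3}}/N\le c/N$. Hence $N\,\E[\Delta^2\one_A]$ satisfies the claimed bound.

On $A^c$ crude estimates suffice. The product coupling and Jensen's inequality give $\E[W_2^4(\mu^N,\nu^N)]\le\E|X_1-Y_1|^4$. Since $0\le u_m,v_m\le m\le N$, \eqref{norm} gives $\nm{u_m-v_m}\le N$. Thus $\E[\Delta^4]\le cN^4$, and by the Cauchy--Schwarz inequality and \eqref{bad} we have $\E[\Delta^2\one_{A^c}]\le cN^2\,\mathbb P(A^c)^{1/2}\le c/N$.
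\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
By Proposition \ref{energy} and \eqref{scales}, both $\cE_m$ and $\cE_n$ equal $\frac14L^2+O(L^{5/3})$. Theorem \ref{linear} then gives $N\,\E[\Delta^2]=O(L^{5/3})$. By the triangle inequality in $L^2(\mathbb P)$ and Lemma \ref{pyth},
\begin{align*}
\big(N\,\E[W_2^2(\mu^N,\rho)]\big)^{1/2}&=\sqrt{\cE_m}+O(L^{5/6})=\frac L2+O(L^{5/6}),\\
\big(N\,\E[W_2^2(\mu^N,\nu^N)]\big)^{1/2}&=\sqrt{2\cE_m}+O(L^{5/6})=\frac L{\sqrt2}+O(L^{5/6}).
\end{align*}
Squaring and dividing by $L^2$ gives the two limits.
\end{proof}

\section{The Maxwellian density}\label{secmax}

The proof of the main theorem is complete. Here we check that it also covers the other unbounded density studied in \cite{CP}, namely
$$
\rho(x):=\one_{[0,1]}(x_1)\,\frac{e^{-x_2^2/2}}{\sqrt{2\pi}}.
$$

\begin{theorem}
Let $X_1,\dots,X_N,Y_1,\dots,Y_N$ be independent with the Maxwellian density $\rho$. Then
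$$
N\,\E\big[W_2^2(\mu^N,\rho)\big]\sim\frac{\sqrt2}{3\pi}(\log N)^{3/2},\qquad
N\,\E\big[W_2^2(\mu^N,\nu^N)\big]\sim\frac{2\sqrt2}{3\pi}(\log N)^{3/2}.
$$
\end{theorem}

\begin{proof}
Integrals are now taken over the strip $0\le x_1\le1$. The explicit form of $\rho$ was used in three places.

\emph{The semigroup.} We take the product of the Neumann heat semigroup in $x_1$ and the Ornstein--Uhlenbeck semigroup in $x_2$. With $G_s(z):=(4\pi s)^{-1/2}e^{-z^2/(4s)}$, its kernel is
$$
q_s(y,x)=G_{\tau/2}(x_2-e^{-s}y_2)\sum_{k\in\mathbb Z}\big[G_s(x_1-y_1+2k)+G_s(x_1+y_1+2k)\big].
$$
The eigenfunctions are products of cosines and Hermite polynomials, and the nonzero eigenvalues are again at least $1$. Since $\rho$ is invariant and log-concave, \eqref{invariance}--\eqref{poisson} and Lemma \ref{compare} remain valid.

\emph{The partition.} Let $B:=[0,1]\times[-R,R]$. The integrals \eqref{integrals} become, in the same order, $\frac{4\sqrt2}3\big(\log\frac n{\sqrt{2\pi}}\big)^{3/2}$, $O(R)$ and $O(R^3)$. We put a unit square $S$ of the strip in $D_n$ when $na_{S'}\ge1$ for $S'=S$ and for both neighbors $S'$ of $S$, and we cut it as before. For large $n$ the unbounded cell contains the highest square with $na_S\ge1$, so its mass is at least $1/n$. If $x\in S\cap B$, then $\rho(x)\le e^{2R+2}a_{S'}\le e^{3R}a_{S'}$ for all three squares $S'$. Hence Lemmas \ref{cells} and \ref{fine} hold with $e^{3R}$ in place of $e^{2R}$. This change does not affect Lemma \ref{pyth} or Theorem \ref{linear}.

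\emph{The energy.} Keeping only the term $G_s(x_1-y_1)$ of the sum, we recover \eqref{kernellow}. As $B$ has area $2R$, the lower bound of Proposition \ref{energy} holds with error $O(R^2)$.

In all the other terms of the sum, the argument $z$ of $G_s$ satisfies $|z|\ge\eta:=\min\{x_1,1-x_1\}$. For $s\le1$ we have $G_s(z)\le cs^{-1/4}|z|^{-1/2}e^{-z^2/8}$, so the whole sum is at most $(4\pi s)^{-1/2}+cs^{-1/4}\eta^{-1/2}$. Moreover $G_{\tau/2}\le(4\pi s)^{-1/2}+1$. Thus $q_s(y,x)\le\frac1{4\pi s}+cs^{-3/4}\eta^{-1/2}$, and \eqref{kernelup} is replaced by
$$
\bar q_s(x)\le\min\Big\{n\rho(x),\frac1{4\pi s}\Big\}+c\,s^{-3/4}\eta^{-1/2}\min\{n\rho(x),1\},\qquad s\le1 .
$$
Since $\rho$ does not depend on $x_1$, the last term has integral at most $cRs^{-3/4}$ over the strip. So the upper bound of Proposition \ref{energy} holds with error $O(R)$, and altogether
$$
\cE_n=\frac1{4\pi}\int\log_+(n\rho)\,dx+O(R^2)=\frac{\sqrt2}{3\pi}(\log n)^{3/2}+O(\log n).
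$$

With the choice \eqref{scales} we have $\cE_m\sim\cE_n\sim\frac{\sqrt2}{3\pi}L^{3/2}$. Theorem \ref{linear} gives $N\,\E[\Delta^2]=o(L^{3/2})$, and we conclude by Lemma \ref{pyth} and the triangle inequality in $L^2(\mathbb P)$.
\end{proof}

\end{document}
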